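# Necessary and sufficient conditions for a jump kernel to generate a lower bounded semi-Dirichlet form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a jump kernel on a locally compact separable metric measure space, with symmetric part $k_s$ and anti-symmetric part $k_a$. Fukushima and Uemura, and several authors after them, found bounds on $|k_a|$ under which $k$ generates a regular lower bounded semi-Dirichlet form. We determine the weakest possible condition involving only $k_s$ and $|k_a|$. When the space is doubling and $k_s$ is of stable-like size, with variable order in $(0,2)$, we also take cancellation into account and obtain necessary and sufficient conditions on the individual kernel. For orders below one, the Gårding inequalities for $k$ and its transpose then imply the sector condition; this fails at order one. Finally, we prove the conjecture of Fukushima and Uemura that the associated Hunt processes admit no killing inside the state space.

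## 1. Introduction

Throughout, $(E,d)$ is a locally compact separable metric space, $m$ is a Radon measure charging every nonempty open set, and $k:E\times E\setminus\operatorname{diag}\to[0,\infty)$ is Borel. We ask when $k$ is the jump intensity of a lower bounded semi-Dirichlet form on $L^2(E;m)$, and hence of a Hunt process.

Put $k^*(x,y)=k(y,x)$, $k_s=(k+k^*)/2$ and $k_a=(k-k^*)/2$. Our only standing assumption is
$$
x\mapsto\int (1\wedge d(x,y)^2)\,k_s(x,y)\,m(dy)\ \in\ L^1_{\rm loc}(E;m).\tag{1.1}
$$
Double integrals are taken off the diagonal with respect to $m(dx)m(dy)$, and the kernels in them are evaluated at $(x,y)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(E;m)$. For a bilinear form $q$ we set $q_\beta=q+\beta(\cdot,\cdot)$ and $q[u]=q(u,u)$.

Let $\mathcal C$ be the space of compactly supported Lipschitz functions, and let
$$
\mathcal E(u,v)=\iint (u(x)-u(y))(v(x)-v(y))\,k_s .
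$$
The $\mathcal E_1$-closure $\mathcal F^0$ of $\mathcal C$ makes $(\mathcal E,\mathcal F^0)$ a regular symmetric Dirichlet form [9]. We say that $\eta$ *exists* if the finite limit
$$
\eta(u,v)=\lim_{n\to\infty}\iint_{d(x,y)>1/n}(u(x)-u(y))\,v(x)\,k\tag{1.2}
$$
exists for all $u,v\in\mathcal C$. A densely defined form $(\eta,\mathcal F)$ is a *lower bounded semi-Dirichlet form* if, for some $\beta_0\ge0$ and all $u,v\in\mathcal F$:

- **(B.1)** $\eta_{\beta_0}[u]\ge0$;
- **(B.2)** $|\eta(u,v)|\le C\sqrt{\eta_{\beta_0}[u]\,\eta_{\beta_0}[v]}$;
- **(B.3)** $\mathcal F$ is complete in the norm $\eta_\beta[\cdot]^{1/2}$ for $\beta>\beta_0$;
- **(B.4)** $Uu:=(0\vee u)\wedge1\in\mathcal F$ and $\eta(Uu,u-Uu)\ge0$.

We call $k$ *admissible* if $\eta$ exists and extends to such a form on $\mathcal F^0$, with $\eta_\beta[u]$ comparable to $\mathcal E_1[u]$ for each $\beta>\beta_0$. The extension is then regular.

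The main theorem of Fukushima and Uemura [10, Theorem 2.1] asserts admissibility under the following hypotheses. The function in (1.1) is in $L^2_{\rm loc}$. For some $\gamma\in(0,1]$, the integrals $\int_{d\ge1}|k_a|\,m(dy)$ and $\int_{d<1}|k_a|^\gamma\,m(dy)$ are bounded in $x$, and $|k_a|^{2-\gamma}\le Ck_s$ where $d\le1$.

Later conditions are expressed through
$$
W_J(x)=\int\frac{k_a(x,y)^2}{J(x,y)}\,m(dy)\qquad(0/0:=0),\tag{1.3}
$$
where $J$ is a symmetric kernel. Schilling and Wang [18] showed that (1.1) and boundedness of $W_{k_s}$ suffice. On $\mathbb R^d$, Felsinger, Kassmann and Voigt [8] allowed any $J$ whose energy is dominated by $\mathcal E$. Kassmann and Weidner [13] developed a regularity theory under $L^p$ and Kato class bounds on $W_J$.

None of these conditions sees the sign of $k_a$. Cancellation was exploited by Imbert and Silvestre [12]. They proved continuity on $H^s(\mathbb R^d)$ for kernels of fixed order $2s$, assuming that ${\rm p.v.}\int k_a(x,y)\,dy$ is bounded and, for $2s\ge1$, a bound on first moments. All of these are sufficient conditions. Our purpose is to find necessary and sufficient ones.

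In Section 2 we settle the problem for conditions that do not see the sign. Let $\theta_a\in[0,\infty]$ be the infimum of those $\theta\ge0$ for which, with some $\beta$,
$$
\iint|u(x)^2-u(y)^2|\,|k_a|\le\theta\,\mathcal E[u]+\beta\|u\|^2,\qquad u\in\mathcal C.\tag{1.4}
$$
Theorem 2.1 states that *all kernels with the same $k_s$ and $|k_a|$ as $k$ are admissible if and only if $\theta_a<1$*. The hypotheses of [10], [18] and [8] each force $\theta_a=0$. Proposition 2.1 shows that, up to an absolute constant, (1.4) is equivalent to a Hardy inequality for some $W_J$. Its proof follows the factorization method of Grothendieck and Maurey (see [7]).

In Section 3 we treat an individual kernel, for which $k_a$ may be as singular as $k_s$. We assume that $E$ is doubling and that $k_s$ has stable-like size of variable order. The relevant quantity is the net flux
$$
\sigma(f)=\lim_{n\to\infty}\iint_{d(x,y)>1/n}(f(x)-f(y))\,k_a .\tag{1.5}
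$$
Theorem 3.1 states that *$\eta$ is $\mathcal E_1$-continuous if and only if it is suitably bounded on pairs of bump functions and $\sigma$ satisfies a capacity condition*. This yields a characterization of admissibility.

The model for this result is the $T(1)$ theorem of David and Journé [5], together with its Besov space versions by Lemarié [14] and Meyer [17]. Capacity conditions of our type go back to Stegenga [19], and Maz'ya and Verbitsky [16] solved the corresponding problem for second order differential operators. Unlike the $T(1)$ theorems just mentioned, ours requires no smoothness of the kernel.

In Section 4 we prove that the Hunt process of any admissible kernel has no killing inside $E$. This confirms the conjecture stated after Theorem 6.2 of [10]. Section 5 contains examples, among them a stable-like kernel whose index is not Hölder continuous of any order.

Two limitations should be noted. For completely arbitrary $k_s$ we have the optimal condition on $|k_a|$, but no structural characterization of individual admissible kernels. In Theorem 3.1 the existence of $\eta$ is a hypothesis; it is automatic for orders below one.

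## 2. The optimal condition on the size of $k_a$

Set
$$
B^n(u,v)=\iint_{d(x,y)>1/n}(u(x)-u(y))\,v(x)\,k_a .
$$
By (1.1), this converges absolutely when one argument lies in $\mathcal C$ and the other in $\mathcal C+\mathbb R$. Interchanging $x$ and $y$ shows that $v(x)$ may be replaced by $v(y)$, or by $(v(x)+v(y))/2$. Hence $B^n(u,v)+B^n(v,u)=B^n(uv,1)$.

The form $\eta$ exists exactly when $B=\lim B^n$ exists on $\mathcal C\times\mathcal C$. In that case (1.5) exists for every $f\in\mathcal C$, since $f=fe$ for some $e\in\mathcal C$. We then have
$$
\eta=\tfrac12\mathcal E+B,\qquad B(u,v)+B(v,u)=\sigma(uv),\qquad B(1,u)=0,\qquad B(u,1)=\sigma(u).\tag{2.1}
$$

**Lemma 2.1.** *The kernel $k$ is admissible if and only if $\eta$ exists and there are constants $C,\beta\ge0$ and $0\le\theta<1$ such that, for all $u,v\in\mathcal C$,*
$$
|B(u,v)|\le C\sqrt{\mathcal E_1[u]\,\mathcal E_1[v]},\tag{S}
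$$
$$
\sigma(u^2)\ge-\theta\,\mathcal E[u]-\beta\|u\|^2.\tag{G}
$$

*Proof.* By (2.1), $2\eta[u]=\mathcal E[u]+\sigma(u^2)$. Necessity follows from this identity, (B.2) and the comparability of $\eta_\beta$ with $\mathcal E_1$.

Conversely, (S) extends $\eta$ continuously to $\mathcal F^0$. With $\beta_0=(\beta+1)/2$, (G) gives $2\eta_{\beta_0}[u]\ge(1-\theta)\mathcal E_1[u]$. This proves (B.1)–(B.3) and the comparability.

For (B.4) we argue as in [10]. If $u\in\mathcal C$, the integrand defining $\eta(Uu,u-Uu)$ in (1.2) is nonnegative. For $u\in\mathcal F^0$, choose $u_l\in\mathcal C$ converging to $u$. Then $Uu_l$ is $\mathcal E_1$-bounded and converges to $Uu$ in $L^2$, hence weakly in $\mathcal F^0$. Therefore $\eta(Uu_l,u_l)\to\eta(Uu,u)$, and $\eta[Uu]\le\liminf\eta[Uu_l]$ by weak lower semicontinuity of $\eta_{\beta_0}[\cdot]$. The inequality passes to the limit. ∎

The next lemma turns the quadratic bound (1.4) into a bilinear one. For $w_1,\dots,w_p\in\mathcal C$, put
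$$
f(x,y)=\sum_i(w_i(x)-w_i(y))^2,\qquad g(x,y)=\sum_i(w_i(x)+w_i(y))^2.\tag{2.2}
$$

**Lemma 2.2.** *If $\theta>\theta_a$, there is $\beta>0$ such that, for every such family,*
$$
\iint\sqrt{fg}\;|k_a|\le\frac{\pi\theta}{2}\sum_i\mathcal E_\beta[w_i].\tag{2.3}
$$
*In particular, for $u,v\in\mathcal C$,*
$$
\iint|u(x)-u(y)|\,|v(x)+v(y)|\,|k_a|\le\pi\theta\sqrt{\mathcal E_\beta[u]\,\mathcal E_\beta[v]}.\tag{2.4}
$$

*Proof.* Let $\xi$ be a standard Gaussian vector in $\mathbb R^p$, and let $X,Y$ be unit vectors at angle $s$. Polar coordinates in a plane containing $X$ and $Y$ give
$$
\mathbb E\,|X\cdot\xi|\,|Y\cdot\xi|=\frac1{2\pi}\int_0^{2\pi}|\cos(2t-s)+\cos s|\,dt\ge\frac2\pi .
$$
The last step holds because $c\mapsto\int_0^{2\pi}|\cos t+c|\,dt$ is convex and even.

Choose $\beta$ so that the left side of (1.4) is at most $\theta\mathcal E_\beta[u]$. Apply this to $u=\sum\xi_iw_i$ and take expectations to obtain (2.3). For (2.4), use the family $\{tu,v/t\}$ and optimize in $t>0$. ∎

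Fix compact sets $K_n\uparrow E$. The symmetric sets
$$
H_n=\{(x,y)\in K_n\times K_n:\ x\ne y,\ |k_a(x,y)|\le n\}
$$
increase to $E\times E\setminus\operatorname{diag}$ and satisfy
$$
\iint_{H_n}(u(x)^2+u(y)^2)\,|k_a|\le2n\,m(K_n)\|u\|^2.\tag{2.5}
$$

**Theorem 2.1.** *Under (1.1), the following are equivalent.*

1. $\theta_a<1$.
2. *Every kernel $k'$ with $k'_s=k_s$ and $|k'_a|\le|k_a|$ is admissible.*
3. *Every kernel $k'$ with $k'_s=k_s$ and $|k'_a|=|k_a|$ is admissible.*

*Proof.* Assume 1 and let $k'$ be as in 2. By (2.4) and dominated convergence, the form $B$ of $k'$ exists and satisfies (S). Inequality (1.4) gives (G). So Lemma 2.1 yields 2, and 2 clearly implies 3.

Assume 3. Let $\mathcal S$ be the set of symmetric Borel functions $\epsilon$ with values $\pm1$. Each kernel $k_s+\epsilon k_a$ with $\epsilon\in\mathcal S$ is admissible. For $u\in\mathcal C$, the function
$$
D_u(x,y)=(u(x)^2-u(y)^2)\,k_a(x,y)
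$$
is symmetric. Taking $\epsilon=\operatorname{sgn}D_u$ (with $\operatorname{sgn}0=1$ in this proof), the existence of the limit (1.5) shows that $D_u$ is integrable. By (G), $\mathcal S$ is therefore the union over $N\ge1$ of the sets
$$
\mathcal S_N=\Big\{\epsilon\in\mathcal S:\ -\iint\epsilon D_u\le(1-\tfrac1N)\,\mathcal E[u]+N\|u\|^2\ \text{ for all }u\in\mathcal C\Big\}.
$$

Give $\mathcal S$ the complete metric $\inf\{2^{-n}:\epsilon=\epsilon'\text{ on }H_n\}$, where $H_0=\emptyset$. Each $\mathcal S_N$ is closed, by dominated convergence. By Baire's theorem there are $N$, $n$ and $\epsilon_0$ such that every $\epsilon$ agreeing with $\epsilon_0$ on $H_n$ belongs to $\mathcal S_N$.

Given $u$, take $\epsilon=\epsilon_0$ on $H_n$ and $\epsilon=-\operatorname{sgn}D_u$ elsewhere. By (2.5),
$$
\iint|D_u|\le-\iint\epsilon D_u+2\iint_{H_n}|D_u|\le(1-\tfrac1N)\,\mathcal E[u]+\big(N+4n\,m(K_n)\big)\|u\|^2 .
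$$
Hence $\theta_a<1$. ∎

Thus any sufficient condition involving only $k_s$ and $|k_a|$ implies $\theta_a<1$. We now relate $\theta_a$ to the functions (1.3). Let $\delta_a$ be the infimum of those $\delta$ for which there are a symmetric Borel kernel $J\ge0$ and $\beta>0$ with
$$
\iint(u(x)-u(y))^2J\le\mathcal E_\beta[u],\qquad\int u^2W_J\,dm\le\delta\,\mathcal E_\beta[u],\qquad u\in\mathcal C.\tag{2.6}
$$

**Proposition 2.1.** $\ \theta_a\le2\sqrt{\delta_a}\le\sqrt2\,\pi\,\theta_a$.

*Proof.* Under (2.6), the Schwarz inequality bounds the left side of (1.4) by
$$
\mathcal E_\beta[u]^{1/2}\Big(4\int u^2W_J\,dm\Big)^{1/2}\le2\sqrt\delta\,\mathcal E_\beta[u].
$$
This proves the first inequality. For the second we use two standard facts.

- *Ky Fan's lemma* [7, Lemma 9.10]. Consider a convex family of convex lower semicontinuous functions on a compact convex set. If each member takes a value $\le0$, then all members are $\le0$ at a common point.
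- [6, Lemma A1.1]. For nonnegative measurable functions $t_n$, there are $t_n'\in\operatorname{conv}(t_n,t_{n+1},\dots)$ converging a.e. in $[0,\infty]$.

Take $\theta>\theta_a$ and $\beta$ as in Lemma 2.2. Let $\mu_n=1_{H_n}|k_a|\,m\otimes m$, a finite measure, and choose $\tau\in(0,1)$ with $4\tau n^2m(K_n)\le\beta$. The symmetric functions $t$ with $\tau\le t\le1/\tau$ form a weakly compact convex subset of $L^2(\mu_n)$. On this set consider, for all finite families (2.2),
$$
\Phi(t)=\int(ft+g/t)\,d\mu_n-\Big(\pi\theta+\frac1n\Big)\sum_i\mathcal E_\beta[w_i].
$$
These functions form a convex family. Each is convex and norm continuous, hence weakly lower semicontinuous.

If $t$ is $\sqrt{g/f}$ truncated to $[\tau,1/\tau]$, with $t=1/\tau$ where $f=0$, then
$$
ft+g/t\le2\sqrt{fg}+\tau(f+g).
$$
So $\Phi(t)\le0$ by (2.3) and (2.5). Ky Fan's lemma gives one $t_n$ at which every $\Phi$ is nonpositive. Extend $t_n$ by $1$ off $H_n$, and let $t$ be the a.e. limit of convex combinations $t_n'$ as above. Convexity and Fatou's lemma yield
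$$
\iint\Big((w(x)-w(y))^2\,t+\frac{(w(x)+w(y))^2}{t}\Big)|k_a|\le\pi\theta\,\mathcal E_\beta[w],\qquad w\in\mathcal C.\tag{2.7}
$$

Countably many members of $\mathcal C$ separate the points of $E$, so $0<t<\infty$ a.e. on $\{k_a\ne0\}$. Put $J=t|k_a|/(\pi\theta)$. The first inequality in (2.6) follows from (2.7). Applying (2.7) to $|u|$ gives $2\int u^2W_J\,dm\le\pi^2\theta^2\mathcal E_\beta[u]$. Hence $\delta_a\le\pi^2\theta^2/2$. ∎

For compact $K$ and $\beta>0$, define
$$
\operatorname{Cap}_\beta(K)=\inf\{\mathcal E_\beta[e]:e\in\mathcal C,\ e=1\text{ on }K\}.
$$
We shall need Maz'ya's capacitary inequality (see [9, Section 2.4]), and include its short proof.

**Lemma 2.3.** *For $0\le h\in\mathcal C$,*
$$
\int_0^\infty2t\operatorname{Cap}_\beta(\{h\ge t\})\,dt\le12\,\mathcal E_\beta[h].
$$

*Proof.* The functions $h_i=(h-2^{i-1})^+\wedge2^{i-1}$, $i\in\mathbb Z$, are nonnegative nondecreasing functions of $h$, and their sum is $h$. So $\sum\mathcal E_\beta[h_i]\le\mathcal E_\beta[h]$. Also $\operatorname{Cap}_\beta(\{h\ge2^i\})\le4^{1-i}\mathcal E_\beta[h_i]$. The integral is at most $\sum_i3\cdot4^i\operatorname{Cap}_\beta(\{h\ge2^i\})$. ∎

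**Remark 2.1.** By Lemma 2.3, the second inequality in (2.6) is equivalent, up to a factor $12$ in $\delta$, to
$$
\int_KW_J\,dm\le\delta\operatorname{Cap}_\beta(K)\quad\text{for all compact }K.
$$
If $W_J$ is bounded, as in [8] and [18], then letting $\beta\to\infty$ gives $\delta_a=\theta_a=0$. The hypotheses of [10] imply those of [18].

## 3. Characterization of admissible kernels of stable-like size

Let $V(x,r)$ be the measure of the closed ball with center $x$ and radius $r$. In this section we assume that there are constants $C_0\ge1$ and $0<\alpha_1\le\alpha_2<2$, and a Borel function $\phi:E\times(0,1]\to(0,\infty)$ with $\phi(\cdot,1)=1$, such that the following hold.

**(H.1)** Closed balls are compact, and $V(x,2r)\le C_0V(x,r)$ for $0<r\le10$.

**(H.2)** For $0<r\le R\le1$,
$$
C_0^{-1}(R/r)^{\alpha_1}\le\frac{\phi(x,R)}{\phi(x,r)}\le C_0(R/r)^{\alpha_2},
$$
and $\phi(y,r)\le C_0\phi(x,r)$ whenever $d(x,y)\le r$.

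**(H.3)** For $0<r\le1$,
$$
\int_{d(x,y)>r}k_s(x,y)\,m(dy)\le\frac{C_0}{\phi(x,r)}.
$$

**(H.4)** For $u\in\mathcal C$,
$$
\iint_{d(x,y)<1}\frac{(u(x)-u(y))^2}{V(x,d(x,y))\,\phi(x,d(x,y))}\le C_0\,\mathcal E_1[u].
$$

These conditions involve only $k_s$, and impose no pointwise bound on it. Unless stated otherwise, $C$ denotes constants depending only on $C_0,\alpha_1,\alpha_2$.

For $j\ge0$, put $r_j=2^{-j}$. Let $\mathcal D_j$ be the family of closed balls of radius $r_j$ centered at the points of a maximal $r_j/2$-separated set, and let $\mathcal D$ be the disjoint union of the $\mathcal D_j$. A ball $Q\in\mathcal D$ has generation $j(Q)$, center $x_Q$ and radius $r_Q$, and $tQ$ is its concentric dilate. By (H.1) and (H.2), the balls $6Q$ of one generation have bounded overlap, $m(6Q)\le Cm(Q)$, and $\phi(\cdot,r_Q)$ is comparable to $\phi(x_Q,r_Q)$ on $6Q$.

Put
$$
\lambda_Q=\frac{m(Q)}{\phi(x_Q,r_Q)}.
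$$
Let $\mathcal A(tQ)$ be the set of functions $a$ that vanish off $tQ$ and satisfy $|a|\le1$ and $\operatorname{Lip}(a)\le1/r_Q$. For example,
$$
\chi_Q=\big(4-d(\cdot,x_Q)/r_Q\big)^+\wedge1
$$
belongs to $\mathcal A(4Q)$ and equals $1$ on $3Q$.

Suppose that $\eta$ exists, and set $\sigma_Q=\sup\{|\sigma(a)|:a\in\mathcal A(Q)\}$. For $\beta\ge1$, let $\kappa(\beta)\in[0,\infty]$ be the least constant such that
$$
\sum_{Q\in\mathcal D,\ Q\subset K}\frac{\sigma_Q^2}{\lambda_Q}\le\kappa(\beta)\operatorname{Cap}_\beta(K)\quad\text{for all compact }K.\tag{3.1}
$$
Then $\kappa(\beta)$ decreases to a limit $\kappa_\infty$ as $\beta\to\infty$, and $\kappa(1)\le\beta\kappa(\beta)$. Our two testing conditions are:

**(T.1)** There is $M$ such that $|B(a,b)|\le M\lambda_Q$ for all $Q\in\mathcal D$ and $a,b\in\mathcal A(4Q)$.

**(T.2)** $\kappa(1)<\infty$.

We also define $\theta_\sigma$ in the same way as $\theta_a$, with $|\sigma(u^2)|$ on the left side of (1.4).

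We prepare three lemmas. For a finitely supported real family $c=(c_Q)_{Q\in\mathcal D}$, put $|c|^2=\sum c_Q^2\lambda_Q$ and
$$
F_j=\sum_{Q\in\mathcal D_j}|c_Q|\,1_{6Q},\qquad G(x,r)=\sum_{j\ge0}\Big(1\wedge\frac r{r_j}\Big)F_j(x).
$$

**Lemma 3.1.** *We have*
$$
\sum_{l\ge0}\int\frac{G(x,r_l)^2}{\phi(x,r_l)}\,m(dx)+\iint G(x,d(x,y))^2\,k_s\le C|c|^2.\tag{3.2}
$$
*If $g=\sum c_Qa_Q$ with $a_Q\in\mathcal A(4Q)$, then*
$$
|g(x)-g(y)|\le G(x,d(x,y))+G(y,d(x,y))\tag{3.3}
$$
*and $\mathcal E_1[g]\le C|c|^2$. If in addition $c_Q=0$ for $j(Q)<N$, then $\|g\|^2\le C2^{-N\alpha_1}|c|^2$.*

*Proof.* By (H.2), with $\varepsilon=\min(\alpha_1/2,\,1-\alpha_2/2)>0$,
$$
\frac{G(x,r_l)}{\sqrt{\phi(x,r_l)}}\le C\sum_j2^{-\varepsilon|j-l|}\frac{F_j(x)}{\sqrt{\phi(x,r_j)}} .
$$
By Young's inequality and bounded overlap, the first term of (3.2) is at most $C\sum_j\int F_j^2\,\phi(\cdot,r_j)^{-1}dm\le C|c|^2$.

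The function $G(x,r)$ is nondecreasing in $r$ and constant for $r\ge1$. Split the second term of (3.2) into the regions $r_{l+1}<d\le r_l$ and $d>1$. Then (H.3) bounds it by a multiple of the first term.

Inequality (3.3) follows from
$$
|a_Q(x)-a_Q(y)|\le\big(1\wedge d(x,y)/r_Q\big)\big(1_{4Q}(x)+1_{4Q}(y)\big).
$$
Together with (3.2) it bounds $\mathcal E[g]$. Finally, if $c$ vanishes on the generations below $N$, where $N\ge0$, then $|g|\le G(\cdot,r_N)$ and $\phi(\cdot,r_N)\le C2^{-N\alpha_1}$. So (3.2) also gives the $L^2$ bounds. ∎

**Lemma 3.2.** *Every $u\in\mathcal C$ is a finite sum $u=\sum c_Qa_Q$, with $a_Q\in\mathcal A(Q)$, such that*
$$
|c|^2\le C\mathcal E_1[u],\qquad\sum_{Q\in\mathcal D_j}c_Q^2\lambda_Q\le C2^{j\alpha_2}\|u\|^2\quad(j\ge0).\tag{3.4}
$$

*Proof.* We may assume $u\ne0$. The functions $(1-d(\cdot,x_Q)/r_Q)^+$, $Q\in\mathcal D_j$, have sum at least $1/2$. Normalizing them gives a partition of unity $\varphi_Q\in C\mathcal A(Q)$. Let $\bar u_Q$ be the mean of $u$ over $Q$, and put $S_ju=\sum_{Q\in\mathcal D_j}\bar u_Q\varphi_Q$. For $N\ge1$,
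$$
u=S_0u+\sum_{j=1}^{N-1}\sum_{Q\in\mathcal D_j}\varphi_Q\sum_{P\in\mathcal D_{j-1}}(\bar u_Q-\bar u_P)\varphi_P+\sum_{Q\in\mathcal D_N}\varphi_Q\sum_{P\in\mathcal D_{N-1}}(u-\bar u_P)\varphi_P .
$$
In each inner sum only boundedly many $P$ meet $Q$. These lie in $5Q$ and have measure comparable to $m(Q)$. Thus the term indexed by $Q$ is $c_Qa_Q$ with $a_Q\in\mathcal A(Q)$, where $c_Q=C|\bar u_Q|$ in generation $0$, and
$$
c_Q^2=\frac C{m(Q)^2}\iint_{5Q\times5Q}(u(x)-u(y))^2\qquad\text{if }1\le j(Q)<N.
$$

In generation $N$ we can take $c_Q=Cr_N\operatorname{Lip}(u)$ if $5Q$ meets the support of $u$, and $c_Q=0$ otherwise. This generation contributes $O(r_N^{2-\alpha_2})$ to $|c|^2$. Fix $N$ so large that its contribution is at most $\|u\|^2$. The second estimate in (3.4) now follows from bounded overlap, and it takes care of the generations $j\le3$ in the first estimate.

The generations $4\le j<N$ contribute at most
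$$
C\sum_{j\ge4}\iint_{d(x,y)\le10r_j}\frac{(u(x)-u(y))^2}{V(x,r_j)\,\phi(x,r_j)} .
$$
Sum over $j$ first, using doubling and $\alpha_1>0$. The result is at most $C$ times the left side of (H.4). ∎

Given such a decomposition, write
$$
u_j=\sum_{j(Q)\le j}c_Qa_Q\quad(u_{-1}=0),\qquad u^*=\sum|c_Q|\chi_Q,\qquad u^*_Q=\min_Qu^* .
$$
If $P$ meets $Q$ and $j(P)\le j(Q)$, then $Q\subset3P$. Hence
$$
\sum_{P\cap Q\ne\emptyset,\ j(P)\le j(Q)}|c_P|\le u_Q^*.\tag{3.5}
$$
By (3.1) and Lemma 2.3,
$$
\sum_Q(u_Q^*)^2\frac{\sigma_Q^2}{\lambda_Q}=\int_0^\infty2t\sum_{Q\subset\{u^*\ge t\}}\frac{\sigma_Q^2}{\lambda_Q}\,dt\le12\,\kappa(\beta)\,\mathcal E_\beta[u^*].\tag{3.6}
$$

**Lemma 3.3.** *Assume (T.1). Let $Q\in\mathcal D_j$, $a\in\mathcal A(Q)$, and $g=u_i$ with $i\le j$. Then*
$$
\begin{aligned}
&|B(g,a)|+|B(a,g)-g(x_Q)\sigma(a)|\\
&\quad\le C(1+M)\int_Q\bigg(\frac{G(x,r_j)}{\phi(x,r_j)}+\int_{d>r_j}\big(G(x,d)+G(y,d)\big)k_s(x,y)\,m(dy)\bigg)m(dx),
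\end{aligned}
$$
*where $d=d(x,y)$ and $G$ is built from the coefficients of $u$.*

*Proof.* Put $h=g-g(x_Q)$. By (2.1), the left side equals $|B(h,a)|+|B(a,h)|$. Let
$$
\gamma=\sum_{P\cap4Q\ne\emptyset,\ j(P)\le j}|c_P|\,\frac{r_j}{r_P}.
$$
Each $P$ in this sum satisfies $Q\subset6P$, so $\gamma\le G(x,r_j)$ for all $x\in Q$. On $4Q$, the function $h$ has Lipschitz constant at most $\gamma/r_j$, and $|h|\le4\gamma$. Thus $h\chi_Q\in5\gamma\mathcal A(4Q)$, and (T.1) gives
$$
|B(h\chi_Q,a)|+|B(a,h\chi_Q)|\le10M\gamma\lambda_Q .
$$

The remainder $h'=h(1-\chi_Q)$ vanishes on $3Q$. Hence $ah'=0$, and
$$
B(a,h')=-B(h',a)=\iint h'(y)\,a(x)\,k_a .
$$
In this integral $x\in Q$, $d(x,y)>r_j$ and $|h'(y)|\le|g(y)-g(x)|+\gamma$. The assertion follows from $|k_a|\le k_s$, (3.3) and (H.3). ∎

**Theorem 3.1.** *Assume (H.1)–(H.4) and that $\eta$ exists.*

1. *The bound (S) holds if and only if (T.1) and (T.2) hold.*
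2. *We have $C^{-1}\theta_\sigma\le\sqrt{\kappa_\infty}\le C\theta_\sigma$. In particular, (T.2) is equivalent to $\theta_\sigma<\infty$.*
3. *The kernel $k$ is admissible if and only if (T.1), (T.2) and (G) hold.*
4. *Both $k$ and $k^*$ are admissible if and only if (T.1) holds and $\theta_\sigma<1$.*

*Proof.* We begin with assertion 2.

*Step 1: $\theta_\sigma\le C\sqrt{\kappa_\infty}$.* Decompose $u$ by Lemma 3.2. Telescoping gives
$$
u^2=\sum_Qc_Q\,a_Q\,(u_{j(Q)}+u_{j(Q)-1}).
$$
By (3.5), $a_Qu_i\in2u_Q^*\mathcal A(Q)$ for $i\le j(Q)$. The Schwarz inequality and (3.6) therefore give
$$
|\sigma(u^2)|\le4\sum_Q|c_Q|\,u_Q^*\,\sigma_Q\le C|c|\sqrt{\kappa(\beta)\,\mathcal E_\beta[u^*]} .
$$
By Lemma 3.1 and (3.4), $\mathcal E_1[u^*]\le C\mathcal E_1[u]$. Splitting $u^*$ at generation $N$, we also get
$$
\|u^*\|^2\le C2^{N\alpha_2}\|u\|^2+C2^{-N\alpha_1}\mathcal E_1[u].
$$
Choose $N$ with $\beta2^{-N\alpha_1}\le1$. Then
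$$
|\sigma(u^2)|\le C\sqrt{\kappa(\beta)}\,\big(\mathcal E[u]+C_\beta\|u\|^2\big).
$$
So $\theta_\sigma\le C\sqrt{\kappa(\beta)}$ for every $\beta\ge1$.

*Step 2: $\sqrt{\kappa_\infty}\le C\theta_\sigma$.* Let $\theta>\theta_\sigma$. By polarization, there is $\beta\ge1$ with
$$
|\sigma(uv)|\le\theta\sqrt{\mathcal E_\beta[u]\,\mathcal E_\beta[v]},\qquad u,v\in\mathcal C.
$$
Take a compact set $K$, finitely many balls $Q\subset K$ of generation at least $N$, and functions $a_Q\in\mathcal A(Q)$. Put $c_Q=\sigma(a_Q)/\lambda_Q$ and $g=\sum c_Qa_Q$. If $e\in\mathcal C$ equals $1$ on $K$, then Lemma 3.1 gives
$$
|c|^2=\sigma(g)=\sigma(ge)\le C\theta\,(1+\beta2^{-N\alpha_1})^{1/2}\,|c|\,\sqrt{\mathcal E_\beta[e]} .
$$
Optimizing over $e$, the balls and the $a_Q$, we obtain
$$
\sum_{Q\subset K,\ j(Q)\ge N}\frac{\sigma_Q^2}{\lambda_Q}\le C\theta^2(1+\beta2^{-N\alpha_1})\operatorname{Cap}_\beta(K).\tag{3.7}
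$$

Take $N=0$ and $K=Q$. Since $\operatorname{Cap}_\beta(Q)\le\mathcal E_\beta[\chi_Q]\le C\beta\lambda_Q$, we find $\sigma_Q^2/\lambda_Q\le C\theta^2\beta^2\lambda_Q$.

Now fix $N$ with $\beta2^{-N\alpha_1}\le1$. By the last bound, the generations below $N$ contribute at most $C'm(K)$ to (3.1), with $C'$ independent of $K$. Also $\beta'm(K)\le\operatorname{Cap}_{\beta'}(K)$. Together with (3.7), this gives $\kappa(\beta')\le C\theta^2+C'/\beta'$ for $\beta'\ge\beta$. Letting $\beta'\to\infty$ completes the proof of assertion 2.

*Step 3: necessity in assertion 1.* Assume (S). Lemma 3.1 gives $\mathcal E_1[a]\le C\lambda_Q$ for $a\in\mathcal A(4Q)$, which proves (T.1). Since $\sigma(u^2)=2B(u,u)$, we have $\theta_\sigma<\infty$, and (T.2) follows from assertion 2.

*Step 4: sufficiency in assertion 1.* In this step constants may also depend on $M$ and $\kappa(1)$. Write $u=\sum c_Qa_Q$ and $v=\sum c'_Qa'_Q$ by Lemma 3.2, and let $F_j'$ and $G'$ be built from $c'$. Ordering pairs of balls by generation, we get
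$$
\begin{aligned}
B(u,v)={}&\sum_Qc'_Q\,B(u_{j(Q)},a'_Q)\\
&+\sum_Qc_Q\Big(B(a_Q,v_{j(Q)-1})-v_{j(Q)-1}(x_Q)\,\sigma(a_Q)\Big)\\
&+\sum_Qc_Q\,v_{j(Q)-1}(x_Q)\,\sigma(a_Q).
\end{aligned}
$$
We have $F'_j(x)\le G'(x,r_j)$ and $\sum_{j:\,r_j<r}F'_j(x)\le G'(x,r)$. By Lemma 3.3, the first sum is therefore bounded by a multiple of
$$
\sum_j\int\frac{G'(x,r_j)\,G(x,r_j)}{\phi(x,r_j)}\,m(dx)+\iint G'(x,d)\big(G(x,d)+G(y,d)\big)k_s .
$$
This is at most $C|c||c'|$, by the Schwarz inequality, the symmetry of $k_s$ and (3.2). The second sum is bounded in the same way, with $u$ and $v$ interchanged.

By (3.5), (3.6) and Lemma 3.1, the third sum is at most
$$
\sum_Q|c_Q|\,v_Q^*\,\sigma_Q\le|c|\sqrt{12\,\kappa(1)\,\mathcal E_1[v^*]}\le C|c||c'| .
$$
Now (3.4) gives (S).

Assertion 3 follows from assertion 1 and Lemma 2.1. Replacing $k$ by $k^*$ changes the signs of $B$ and $\sigma$. So (G) holds for both kernels exactly when $\theta_\sigma<1$, and in that case (T.2) holds by assertion 2. This proves assertion 4. ∎

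**Corollary 3.1.** *Under the hypotheses of Theorem 3.1, there is $\kappa_0=\kappa_0(C_0,\alpha_1,\alpha_2)>0$ such that (T.1) and $\kappa_\infty<\kappa_0$ imply that $k$ and $k^*$ are admissible. Moreover, $k_s+tk_a$ is admissible for all sufficiently small $|t|$ if and only if (T.1) and (T.2) hold.*

*Proof.* The first statement follows from assertions 2 and 4. For the second, note that passing to $k_s+tk_a$ multiplies $B$ and $\sigma$ by $t$, and use assertions 2–4. ∎

**Corollary 3.2.** *Assume (H.1)–(H.4), and that for some constant $C_1$,*
$$
\int\Big(1\wedge\frac{d(x,y)}r\Big)|k_a(x,y)|\,m(dy)\le\frac{C_1}{\phi(x,r)},\qquad x\in E,\ 0<r\le1.\tag{3.8}
$$
*Then $\eta$ exists and (T.1) holds. Consequently, (S) is equivalent to $\theta_\sigma<\infty$, and $k$ and $k^*$ are both admissible if and only if $\theta_\sigma<1$. Condition (3.8) holds automatically when $\alpha_2<1$.*

*Proof.* Existence follows from (3.8) with $r=1$ and dominated convergence. Taking $r=r_Q$ and integrating over $x\in4Q$ gives (T.1). If $\alpha_2<1$, then (H.2) and (H.3) bound the left side of (3.8) by
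$$
C\sum_{l\ge0}\frac{2^{-l}}{\phi(x,2^{-l}r)}\le\frac C{\phi(x,r)}\sum_{l\ge0}2^{-l(1-\alpha_2)} .\qquad∎
$$

## 4. Associated Hunt process and killing inside

We return to the general setting (1.1). Let $k$ be admissible, and let $G_\alpha$ be the resolvent of $\eta$. By a theorem of Carrillo-Menendez [3] (see [10, Theorem 4.1]), there is a Hunt process $X^0=(X_t,P_x)$, defined off a Borel polar set, that is *properly associated* with $\eta$. This means that its resolvent $R_\alpha f$ is a quasi-continuous version of $G_\alpha f$ for every bounded Borel $f\in L^2(E;m)$ and every $\alpha>0$. Write $\zeta$ for the lifetime.

The proof below uses the classical approximation of the killing measure by $\gamma(1-\gamma R_\gamma1)\,m$; compare [9, Section 4.5].

**Theorem 4.1.** *If $k$ is admissible, then every Hunt process properly associated with $(\eta,\mathcal F^0)$ satisfies*
$$
P_x(X_{\zeta-}\in E,\ \zeta<\infty)=0\qquad\text{for q.e. }x\in E.
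$$

*Proof.* Fix $\alpha>\beta_0$ and $f\in\mathcal C$ with $0\le f\le1$, extended by $0$ at the cemetery. Put
$$
\nu_\gamma=\gamma f\,(1-\gamma R_\gamma1)=\gamma f\,E_\cdot[e^{-\gamma\zeta}]\ge0 .
$$
Let $v\in\mathcal C$ satisfy $0\le v\le1$, with $v=1$ on the support of $f$. As $\gamma\to\infty$, we have $\gamma G_\gamma v\to v$ in $\mathcal F^0$ [15, Theorem I.2.13]. Hence
$$
\int\nu_\gamma\,dm\le\gamma(v-\gamma G_\gamma v,f)=\eta(\gamma G_\gamma v,f)\longrightarrow\eta(v,f)=\iint f(x)(1-v(y))\,k .
$$
The last integral is finite, and it tends to $0$ along a sequence $v\uparrow1$. Thus $\int\nu_\gamma\,dm\to0$.

By the Markov property,
$$
h_\gamma(x):=R_\alpha\nu_\gamma(x)=E_x\Big[\int_0^\zeta e^{-\alpha s}f(X_s)\,\gamma e^{-\gamma(\zeta-s)}\,ds;\ \zeta<\infty\Big].
$$
So $0\le h_\gamma\le1$, and $h_\gamma$ converges pointwise to
$$
h(x)=E_x\big[e^{-\alpha\zeta}f(X_{\zeta-});\ \zeta<\infty\big].
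$$
On the other hand,
$$
(\alpha-\beta_0)\|h_\gamma\|^2\le\eta_\alpha[h_\gamma]=(\nu_\gamma,h_\gamma)\le\int\nu_\gamma\,dm\longrightarrow0 .
$$
Therefore $h=0$ $m$-a.e., and each quasi-continuous function $R_{\alpha+\gamma}h$ vanishes q.e.

As $t\downarrow0$,
$$
e^{-\alpha t}E_x[h(X_t)]=E_x\big[e^{-\alpha\zeta}f(X_{\zeta-});\ t<\zeta<\infty\big]\uparrow h(x).
$$
Hence $\gamma R_{\alpha+\gamma}h\to h$ pointwise, and $h=0$ q.e. Letting $f\uparrow1$ along a sequence completes the proof. ∎

For an open set $D\subset E$, Fukushima and Uemura construct a censored process $X^{D,0}$. They prove that it has no killing inside $D$ when $D$ is relatively compact [10, Theorem 6.2], and conjecture that this restriction is unnecessary, in particular for $X^0$.

**Corollary 4.1.** *Under the hypotheses of [10], the process $X^{D,0}$ has no killing inside $D$ for every open set $D\subset E$, and $X^0$ has no killing inside $E$.*

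*Proof.* The restriction of $k$ to $D\times D$ satisfies the hypotheses of [10] on the space $(D,d,m|_D)$, so it is admissible there. By [10, Theorem 6.1], $X^{D,0}$ is properly associated with the resulting form. Apply Theorem 4.1 on $D$, and on $E$. ∎

## 5. Stable-like kernels

Let $E=\mathbb R^d$ with Lebesgue measure. Suppose that $0<\alpha_1\le\alpha(x)\le\alpha_2<2$ and
$$
|\alpha(x)-\alpha(y)|\,\log(e/|x-y|)\le C\qquad\text{for }0<|x-y|\le1 .
$$
Let $k(x,y)=c(x,y)|x-y|^{-d-\alpha(x)}$, where $c\ge0$ is bounded and Borel, and $c(x,y)+c(y,x)$ is bounded away from $0$. Then $k_s$ is comparable to $|x-y|^{-d-\alpha(x)}$ for $|x-y|\le1$, and is $O(|x-y|^{-d-\alpha_1})$ elsewhere. Hence (H.1)–(H.4) hold with $\phi(x,r)=r^{\alpha(x)}$.

Theorem 3.1 thus applies to this whole class. It includes the kernel of the stable-like process of Bass [1], for which $c(x,y)=w(\alpha(x))$ with $w$ smooth and positive on $(0,2)$.

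We use the fractional Hardy inequality [11]: for $0<\alpha<1$ there is a largest constant $H_\alpha>0$ such that
$$
H_\alpha\int_{\mathbb R}\frac{u(x)^2}{|x|^\alpha}\,dx\le\iint_{\mathbb R\times\mathbb R}\frac{(u(x)-u(y))^2}{|x-y|^{1+\alpha}},\qquad u\in\mathcal C.\tag{5.1}
$$

The results for Bass's kernel in [10] and [18] force $\alpha(\cdot)$ to be Hölder continuous. Our first example has only a logarithmic modulus of continuity.

**Proposition 5.1.** *Let $\ell(t)=1/\log(e+1/t)$ for $t>0$, and $\ell(t)=0$ for $t\le0$. If $0<\alpha_0<1$ and $\varepsilon>0$ is small, then Bass's kernel with index $\alpha(x)=\alpha_0+\varepsilon\ell(x_1)$ is admissible.*

*Proof.* For $|s-t|\le r\le1$ we have
$$
|\ell(s)-\ell(t)|\log(e/r)\le C\,(1\wedge r/|s|)^{1/2}.
$$
Indeed, if $r\ge|s|/2$, both values of $\ell$ are at most $C/\log(e/r)$. Otherwise, the mean value theorem bounds the left side by $C(r/|s|)(1+\log(|s|/r))$.

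For $r=|x-y|\le1$,
$$
|k_a|/k_s=\tanh\big(\tfrac12|\log k-\log k^*|\big)\le C|\alpha(x)-\alpha(y)|\log(e/r).
$$
Take $\varepsilon\le(1-\alpha_0)/2$. Then
$$
W_{k_s}(x)\le C+C\varepsilon^2\int_0^1\Big(1\wedge\frac r{|x_1|}\Big)\frac{dr}{r^{1+\alpha(x)}}\le C+C\varepsilon^2|x_1|^{-\alpha_0},
$$
where we used $|x_1|^{-\varepsilon\ell(x_1)}\le e^\varepsilon$.

Since $\alpha\ge\alpha_0$, the form $\mathcal E_1$ dominates a multiple of the squared $H^{\alpha_0/2}$ norm. Applying (5.1) in the variable $x_1$, together with Plancherel's theorem, gives $\delta_a\le C\varepsilon^2$. Now use Proposition 2.1 and Theorem 2.1. ∎

The next example lies beyond every condition on $|k_a|$, and its flux is unbounded. It also shows that (G) cannot be dropped from Theorem 3.1.

**Proposition 5.2.** *Let $d=1$, $0<\alpha<1$, $0<|\lambda|\le1$, and*
$$
k(x,y)=\big(1+\lambda\operatorname{sgn}(|x|-|y|)\big)\,|x-y|^{-1-\alpha}.
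$$
*Then $\theta_a=\infty$, while (S) holds. The kernel $k$ is admissible if and only if $\lambda<\alpha\,2^{\alpha-2}H_\alpha$.*

*Proof.* For a smooth bump $v\ge0$ and $u=v\sin(Rx)$, the left side of (2.4) is at least $cR^\alpha$ for large $R$. The right side is $O(R^{\alpha/2})$. So $\theta_a=\infty$.

Direct integration gives
$$
\int_{|x-y|>\varepsilon}k_a(x,y)\,dy=-\frac{2\lambda}\alpha\,(\varepsilon\vee2|x|)^{-\alpha},\qquad\text{hence}\qquad\sigma(f)=-\frac{2^{2-\alpha}\lambda}\alpha\int\frac{f(x)}{|x|^\alpha}\,dx .
$$
By (5.1), $\theta_\sigma<\infty$, and Corollary 3.2 gives (S). Replacing $u$ by $u(R\,\cdot)$ and letting $R\to\infty$ removes the term $\beta\|u\|^2$ from (G). So (G) holds exactly when $2^{2-\alpha}\lambda/\alpha<H_\alpha$. ∎

Finally, (T.1) cannot be omitted at order one, even when the flux vanishes. The range $\alpha_2<1$ in Corollary 3.2 is therefore sharp.

**Proposition 5.3.** *There is a kernel on $\mathbb R^2$ with $k_s=|x-y|^{-3}$ such that $\eta$ exists and $\sigma=0$, but $k$ is not admissible.*

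*Proof.* For $n\ge1$, let
$$
S_n=\{(x,y):\ x_2,y_2\in[n,n+1),\ 2^{-n}<|x-y|<1\},
$$
and put
$$
k_a(x,y)=\operatorname{sgn}(y_1-x_1)\,|x-y|^{-3}\sum_n1_{S_n}(x,y).
$$
Only finitely many $S_n$ matter for compactly supported functions, so $\eta$ exists. The reflection $y_1\mapsto2x_1-y_1$ changes the sign of $k_a(x,\cdot)$, so $\sigma=0$.

Choose $u,v\in C_0^\infty(\mathbb R\times(\tfrac14,\tfrac34))$ with $\int v\,\partial_1u\,dx\ne0$. Let $u^{(n)},v^{(n)}$ be their translates by $(0,n)$. Taylor's formula gives
$$
B(u^{(n)},v^{(n)})=-\Big(\int_{2^{-n}<|h|<1/4}\frac{|h_1|}{|h|^3}\,dh\Big)\int v\,\partial_1u\,dx+O(1)=-4n\log2\int v\,\partial_1u\,dx+O(1).
$$
The $\mathcal E_1$-norms of these translates do not depend on $n$, so (S) fails. ∎

**Remark 5.1.** The multiscale decomposition of Section 3 is the standard one on spaces of homogeneous type [4], and the splitting in Step 4 is a paraproduct decomposition in the sense of Bony [2]. The hypotheses $\alpha_1>0$ and $\alpha_2<2$ are what allow us to work with Lipschitz bumps that have no vanishing moments.
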